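\documentclass[pra,aps,twocolumn,amsmath,longbibliography]{revtex4-2}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\def\dd{\mathrm{d}}
\def\eps{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Exact counting and placement of 3D vortex rings in driven atomic Josephson junctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations indicate that an atomic Josephson junction on its $n$-th Shapiro step produces $n$ vortex rings per drive cycle, for $n\le4$. We prove such a counting law for every $n$ from the three-dimensional (3D) Gross-Pitaevskii equation, in the limit of a thin tunnel barrier in a wide, harmonically trapped condensate. The rings form at the radii where a local junction phase is an odd multiple of $\pi$, and this phase obeys an ordinary differential equation without fit parameters. The rings survive the removal of the barrier, which leaves the density arbitrarily close to equilibrium outside thin tori of quantized circulation. We then show that the motion of the same flat barrier can be designed to create any number of coaxial rings, each with its own prescribed radius and sense of circulation.
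\end{abstract}
\maketitle

Experiments on vortex interactions need initial states in which the number, positions, and signs of the vortices are known. In planar superfluids, movable optical obstacles provide such states \cite{Samson,Kwon}. In three dimensions the elementary object is the vortex ring (VR) \cite{Jones}, and comparable control is harder to obtain.

Atomic Josephson junctions (AJJs) are a natural source of VRs. Their phase slips are carried by rings that enter from the edge of the junction or grow from its center \cite{Piazza,Abad}, and the resulting vortices can be detected after the barrier is removed \cite{Burchianti,Xhani}. An oscillating barrier locks the phase slips to the drive and gives rise to Shapiro steps \cite{Shapiro,SinghShapiro,Bernhart,DelPace}. Singh, Mathey, Ott, and Amico \cite{Source} found in classical-field simulations that the first four steps emit one to four VRs per cycle, together with phonons. For high barriers they obtained rarefaction pulses instead. Iori \emph{et al.} \cite{Iori} have since shown numerically that a uniformly moving barrier emits a train of stable rings, whose common radius is tuned by the barrier height.

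In these works the number and the size of the rings are read off from simulations. To our knowledge, the counting rule has not been derived from the Gross-Pitaevskii equation (GPE), and no junction protocol sets the radii and signs of several rings independently.

Here, we solve both problems for a tunnel junction in a cloud so wide that sound does not cross it during the protocol. We (i) determine the rings left behind by an arbitrary barrier motion, (ii) prove that the $n$-th Shapiro step adds $n$ rings per cycle for every $n$, at radii that we compute, and (iii) construct drives that write any prescribed set of coaxial rings. All results are analytical and refer to the GPE at zero temperature. The wide cloud is a different regime from the narrow tube of Ref.~\cite{Source}, and we state the limits of our results in the discussion.

\section*{Model and method}
We consider a condensate in a tube along $x$, governed by
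\begin{equation}\label{eq:gpe}
i\hbar\dot\psi=\Bigl[-\frac{\hbar^2\nabla^2}{2m}+\frac{m\omega_\perp^2r^2}{2}+V_b+g|\psi|^2-\mu_0\Bigr]\psi ,
\end{equation}
with $r^2=y^2+z^2$ and $g>0$. The barrier is flat and thin, $V_b=\gamma(t)\,\delta(x-X(t))$. Our results also hold for a sufficiently narrow Gaussian barrier of area $\gamma$ (Appendix~\ref{app:3d}). The Thomas-Fermi (TF) radius is $R=(2\mu_0/m\omega_\perp^2)^{1/2}$, and the local sound velocity is
\begin{equation}
c=c_0\sqrt{1-\rho^2},\qquad \rho=r/R,\qquad mc_0^2=\mu_0 .
\end{equation}
Unless units are displayed, we set $\hbar=m=g=\mu_0=1$, so that the TF density is $c^2$.

The barrier initially has strength $\gamma=1/\eps$, where $\eps\ll1$ measures its transparency. The cloud starts in local equilibrium,
\begin{equation}\label{eq:init}
\psi=c\tanh(c|x|+a),\qquad \sinh2a=2\eps c ,
\end{equation}
for $\rho\le\rho_*$, where $\rho_*<1$ is as close to one as we wish. In the rim $\rho>\rho_*$ the profile is brought smoothly to zero as a function of $\rho$. The results do not depend on how this is done.

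The protocol has three stages. In terms of the slow time $\tau=\eps t$, the barrier first moves as $X=Q(\tau)$ for $0\le\tau\le\tau_d$. The function $Q$ is continuous and piecewise $C^2$, with $Q(0)=0$. The barrier then rests for a slow time $\tau_h$. Finally, its strength is dropped to a value $\gamma_1$ and ramped linearly to zero in a time $t_r$.

We identify vortices by their phase circulation. By a VR we mean a thin torus around which the phase winds by $\pm2\pi$, surrounded by fluid of nonzero density. We count it as positive if the flow through it points along $+x$.

\section*{Results}
The outcome of the protocol is fixed by the phase difference $\phi(\rho,t)$ between the left and right sides of the barrier. For $\eps\to0$ it obeys
\begin{equation}\label{eq:rsjdim}
\hbar\dot\phi=2mc\,\bigl(\dot X-v_c\sin\phi\bigr),\qquad v_c=\frac{\hbar c^2}{2\gamma},
\end{equation}
separately at each radius. In scaled form,
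\begin{equation}\label{eq:rsj}
\partial_\tau\phi=2c\,Q'(\tau)-c^3\sin\phi,\qquad \phi(\rho,0)=0 .
\end{equation}
The equation has a simple reading. The atoms that do not tunnel are pushed at the velocity $\dot X-v_c\sin\phi$. This launches a compression wave ahead of the barrier and a rarefaction wave behind it, and their chemical-potential difference drives $\phi$. That phonons act as a resistance in this way is known from low-energy theories of one-dimensional (1D) junctions \cite{Schecter,Polo}. We derive Eq.~\eqref{eq:rsj} from the GPE in Appendix~\ref{app:rsj}.

The essential 3D feature is that $c$ depends on the radius, so different parts of the junction slip different numbers of times. We define
\begin{equation}\label{eq:W}
W(\rho)=\text{the integer nearest to }\frac{\phi(\rho,\tau_d)}{2\pi}.
\end{equation}
Our central result is the following theorem.

\emph{Fix the drive $Q$, a tolerance $\sigma\in(0,1)$, and an observation time $t_o$. Let $S$ be a closed subset of $[0,\rho_*]$ on which $\phi(\rho,\tau_d)$ is never an odd multiple of $\pi$. Then $\tau_h$, $\gamma_1$, and $t_r$ can be chosen such that, for all sufficiently small $\eps$ and all $R>R_0(\eps)$, the following holds throughout the time $t_o$ after the barrier has vanished.}

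\emph{(a) The density satisfies $\bigl||\psi|^2/c^2-1\bigr|<\sigma$ at all points with $\rho\in S$, and at all points with $\rho\le\rho_*$ and $|x-X|\ge\sigma R$.}

\emph{(b) Along each line parallel to the axis with $\rho\in S$, the phase of $\psi$ advances by exactly $2\pi W(\rho)$.}

The proof occupies Appendices~\ref{app:3d}--\ref{app:release}. To read off the rings, we note that $\phi$ is analytic in $c$ and vanishes at $c=0$. The equation
\begin{equation}\label{eq:radii}
\phi(\rho_j,\tau_d)=\pi\pmod{2\pi}
\end{equation}
therefore has finitely many solutions. We take $S$ to be $[0,\rho_*]$ with the intervals $|\rho-\rho_j|<\sigma$ removed, for small $\sigma$. By (a), the density is close to equilibrium outside the tori $|\rho-\rho_j|<\sigma$, $|x-X|<\sigma R$. By (b), a loop that runs along $+x$ just inside $\rho_j$ and returns just outside it has the circulation
\begin{equation}\label{eq:circ}
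\Gamma_j=\frac{h}{m}\bigl[W(\rho_j-\sigma)-W(\rho_j+\sigma)\bigr].
\end{equation}
Thus there is one singly quantized VR wherever $\phi$ crosses an odd multiple of $\pi$, and there is no other circulation in $\rho\le\rho_*$.

These rings are circular analogs of Josephson vortices \cite{Kaurov}, set free when the two clouds merge \cite{Scherer}. They are produced at arbitrarily small transparency. The absence of rings at high barriers found in Refs.~\cite{Source,SinghAJJ} therefore does not extend to wide clouds.

\subsection*{Rings on the Shapiro steps}
We now take the drive of Ref.~\cite{Source},
\begin{equation}\label{eq:drive}
X(t)=vt+x_1\sin(2\pi ft),
\end{equation}
and stop it after $k$ cycles. We write $Q=\bar v\tau+x_1\sin\Omega\tau$ and $T=2\pi/\Omega$. Since $|\phi|\le(2c\max|Q'|+c^3)\tau_d$, we can choose $\rho_*$ such that $|\phi|<\pi$ for $\rho\ge\rho_*$. The sum of Eq.~\eqref{eq:circ} over all rings then gives the net ring number $N_k=W(0)$.

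Let $\mathcal P$ be the map that advances the on-axis phase by one period. It is increasing and commutes with shifts by $2\pi$. The junction center is on the $n$-th Shapiro step when $\mathcal P$ has rotation number $n$, that is, when $\mathcal P-2\pi n$ has a fixed point. These fixed points repeat with period $2\pi$. The sequence $\phi(0,kT)-2\pi nk$ is therefore either identically zero, or strictly monotonic and confined between two neighboring fixed points. It passes an odd multiple of $\pi$ at most once. Hence
\begin{equation}\label{eq:count}
N_{k+1}-N_k=n,\qquad |N_k-nk|\le1,
\end{equation}
where the first relation holds in every cycle except possibly one. (If $\phi(0,kT)$ equals an odd multiple of $\pi$, a ring is just being born on the axis and either count may be assigned. This happens for at most one $k$.) Equation~\eqref{eq:count} holds for every $n$ and across the full width of the step.

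A simple condition excludes rings of the opposite sign. The derivative $p=\partial\phi/\partial c$ starts at zero and satisfies
\begin{equation}
\partial_\tau p=2Q'-3c^2\sin\phi-c^3p\cos\phi .
\end{equation}
If $Q'>3/2$, then $p>0$ and $\partial_\tau\phi>0$ for all $\tau>0$. In physical units the condition reads
\begin{equation}\label{eq:mono}
v-2\pi fx_1>3v_{c0},
\end{equation}
where $v_{c0}$ is the value of $v_c$ on the axis. The phase then decreases monotonically with $\rho$, all rings are positive, and $N_k$ is their total number. Each further cycle enlarges the existing rings and adds new ones from the axis.

Every step has a parameter range of this kind. For $\chi=\phi-n\Omega\tau-2x_1\sin\Omega\tau$ on the axis, and fixed $\Delta=2\bar v-n\Omega$, one period maps
\begin{equation}
\chi\mapsto\chi+T\bigl[\Delta-(-1)^nJ_n(2x_1)\sin\chi\bigr]+O(T^2).
\end{equation}
For large $\Omega$ there is a fixed point if $|\Delta|<|J_n(2x_1)|$. This is the familiar Bessel law \cite{Barone}, which here takes the form
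\begin{equation}\label{eq:window}
\Bigl|v-\frac{nhf}{2mc_0}\Bigr|<v_{c0}\Bigl|J_n\Bigl(\frac{2mc_0x_1}{\hbar}\Bigr)\Bigr| .
\end{equation}
For $0<2mc_0x_1/\hbar<n$ the Bessel function is positive, and Eq.~\eqref{eq:mono} holds once $hf\gg mc_0v_{c0}$.

In this limit the radii are explicit. Equation~\eqref{eq:rsj} gives $|\phi-2cQ|\le\tau$, so at fixed $k$ the final phase tends to $2\pi nk\sqrt{1-\rho^2}$. After $k$ cycles there are exactly $nk$ rings, at
\begin{equation}\label{eq:explicit}
r_j=R\sqrt{1-\Bigl(\frac{j-1/2}{nk}\Bigr)^2},\qquad j=1,\dots,nk .
\end{equation}
For example, one cycle on the first step leaves a single ring of radius $\sqrt3R/2$.

At any frequency, the ring pattern is an image of the Shapiro staircase. Let $\nu(\rho)$ be the rotation number of Eq.~\eqref{eq:rsj} at radius $\rho$. It satisfies $|\phi(\rho,kT)/2\pi-k\nu(\rho)|<1$ \cite{Katok}. The net number of rings between $\rho_1$ and $\rho_2$ thus differs from $k[\nu(\rho_1)-\nu(\rho_2)]$ by less than three. Net circulation accumulates only between the annuli that are locked to a step.

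\subsection*{Rings with prescribed radii and signs}
We next show that the barrier position alone controls each ring separately. Choose any radii $0<\rho_1<\dots<\rho_N<\rho_*$ and any signs $q_j=\pm1$, and let $c_*=(1-\rho_*^2)^{1/2}$. Let $\Phi(c)$ be a smooth function on $[c_*,1]$ that equals $2\pi\sum_{\rho_j>\rho}q_j$ outside the intervals $|\rho-\rho_j|<\sigma$. We construct a drive for which
\begin{equation}\label{eq:target}
|\phi(\rho,\tau_d)-\Phi(c)|<\pi/2\qquad\text{for all }\rho\le\rho_* .
\end{equation}
By the theorem and Eq.~\eqref{eq:circ}, this drive leaves exactly the chosen rings. The construction adapts the Fourier synthesis used to address inhomogeneous spin ensembles \cite{Li,Pryor}, with $c$ as the parameter that labels the ensemble.

The variable $\chi=\phi-2cQ$ obeys
\begin{equation}\label{eq:chi}
\partial_\tau\chi=-c^3\im\bigl(e^{i\chi}e^{2icQ}\bigr).
\end{equation}
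Suppose that the barrier sweeps back and forth rapidly on the scale of $\tau$, and spends a fraction $D(Q)\,\dd Q$ of the time near $Q$. Then $e^{2icQ}$ averages to $\hat D(2c)$, where $\hat D(k)=\int De^{ikQ}\dd Q$.

For any smooth function $\vartheta(c)$ there is a probability density with
\begin{equation}\label{eq:synth}
\hat D(2c)=\lambda e^{-i\vartheta(c)},\qquad c_*\le c\le1,
\end{equation}
for some $\lambda>0$. To see this, take a real Schwartz function $G$ with $\hat G(0)=0$ and $\hat G(2c)=e^{-i\vartheta(c)}$ on this interval. Let $K$ be the normalized sum of $\mathrm{sinc}^2(c_*Q/2)$ and $\mathrm{sinc}^2(c_*Q/2+\pi/2)$. It is bounded below by a positive multiple of $(1+Q^2)^{-1}$, and $\hat K$ vanishes for $|k|>c_*$. So $D=K+\lambda G$ is positive for small $\lambda$ and satisfies Eq.~\eqref{eq:synth}.

With this choice, the averaged equation is
\begin{equation}\label{eq:lock}
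\partial_\tau\chi=-\lambda c^3\sin\bigl[\chi-\vartheta(c)\bigr].
\end{equation}
The junction therefore locks to a radial phase profile of our choosing. We apply in turn the profiles $\vartheta_l=l\Phi/l_{\max}$, $l=1,\dots,l_{\max}$, with $\max|\Phi|/l_{\max}<\pi/2$. If $\chi$ is within $\pi/4$ of $\vartheta_{l-1}$, it is within $3\pi/4$ of $\vartheta_l$. Equation~\eqref{eq:lock} then brings it within $\pi/4$ of $\vartheta_l$ in a finite time, uniformly in $c$. The last stage ends within $\pi/4$ of $\Phi$.

It remains to replace the averages by an actual drive. We truncate each $D$ to a large interval, sweep at a large finite rate, and smooth $Q$ so that it vanishes at both ends. Each step changes the running integral $\int_0^\tau e^{2icQ}\dd\tau'$ by an arbitrarily small amount, uniformly in $c$ and $\tau$. Integration by parts in Eq.~\eqref{eq:chi} and Gronwall's inequality show that $\chi$ then also changes arbitrarily little. Since $Q(\tau_d)=0$, we have $\phi=\chi$ at the end, and Eq.~\eqref{eq:target} follows.

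\section*{Discussion and outlook}
In a wide condensate, a driven tunnel junction is a vortex source whose output can be calculated. The rule of $n$ rings per cycle, observed for $n\le4$ in Ref.~\cite{Source}, holds here for all $n$, and Eq.~\eqref{eq:radii} supplies the radius of each ring. A shaped drive sets the radius and sign of every ring independently, which goes beyond the control reported in Refs.~\cite{Source,Iori}. The density ripples outside the rings can be made arbitrarily small.

These statements have three limits. First, they are asymptotic: the limit $R\to\infty$ is taken before $\eps\to0$, and we have not computed the thresholds. They require $\omega_\perp t\ll1$ over the whole protocol, so they do not cover the parameters of Ref.~\cite{Source}, where $f<\omega_\perp/2\pi$. Second, we locate the circulation within tori that are thin compared with $R$ but wide compared with the healing length. We do not resolve their interior, where additional vortex pairs of zero net circulation are not excluded. Third, the rings are created in the plane of the barrier. We do not prove that they relax to Jones-Roberts solitons \cite{Jones}, and we do not follow their motion on the time scale $1/\omega_\perp$.

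That later evolution is the natural next question. Equation~\eqref{eq:explicit} gives a direct test for simulations at finite $R$. The designed drives provide neighboring rings of equal or opposite sign, which are the initial conditions for studies of leapfrogging and annihilation.

\appendix

\section{Reduction to axial filaments}\label{app:3d}
From now on $x$ is measured from the barrier, and subscripts $x,t,y,\tau,s$ denote derivatives. Equation~\eqref{eq:gpe} becomes
\begin{equation}\label{eq:frame}
i\psi_t=\bigl(H_\parallel+H_\perp-1+|\psi|^2\bigr)\psi ,
\end{equation}
with $H_\parallel=-\frac12\partial_x^2+i\dot X\partial_x+\gamma\delta(x)$ and $H_\perp=-\frac12\nabla_\perp^2+\rho^2$. Let $\psi^{(1)}(x,t;\rho)$ solve the same problem with $\nabla_\perp^2$ omitted. This is a 1D GPE for each $\rho$, which we call a filament. We show that, for fixed $\eps$ and on any fixed time interval,
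\begin{equation}\label{eq:3derr}
\sup|\psi-\psi^{(1)}|\le C/R .
\end{equation}

Let $\mathcal Z=\mathbb C\oplus H^1(\mathbb R)$, the algebra of functions that differ from a constant by an $H^1$ function. The quadratic form of $H_\parallel$ is semibounded, has the fixed domain $H^1$, and is piecewise $C^1$ in time. Such forms generate a propagator that is bounded on $H^1$ over finite times \cite{Kisynski}. Acting on a constant, $H_\parallel$ produces the source $\gamma\delta$. This source is piecewise $C^1$ with values in $H^{-1}$, so its Duhamel integral lies in $H^1$. The propagator is therefore bounded on $\mathcal Z$, and the filament equation is locally well posed there. The case of a static barrier is treated in Ref.~\cite{Ianni}.

For global existence we remove the uniform phase rotation and write a filament as $\psi=\psi_\infty+e$, with $\psi_\infty$ constant. Its energy and momentum,
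\begin{align}
E&=\frac12\int\bigl[|\psi_x|^2+(|\psi|^2-|\psi_\infty|^2)^2\bigr]\dd x+\gamma|\psi(0)|^2,\nonumber\\
P&=\int j\,\dd x,\qquad j=\im(\bar\psi\psi_x),
\end{align}
satisfy
\begin{equation}\label{eq:work}
\dd E=\dot X\,\dd P+|\psi(0)|^2\,\dd\gamma .
\end{equation}
Since $\gamma$ does not increase and $|P|\le\|e\|_2\|e_x\|_2$, integration by parts gives $E\le C(1+\sup\|e\|_2^2)$. The equation also gives $\dd\|e\|_2^2/\dd t\le C(1+E+\|e\|_2^2)$. Hence the filaments exist for all times. They depend smoothly on $(y,z)/R$ as elements of $\mathcal Z$, with compact support.

For the transverse direction we use the space $\mathcal Y$ with norm $\|(1+H_\perp)\,\cdot\,\|_2$. This norm is conserved by $e^{-itH_\perp}$. It is equivalent to $\|\cdot\|_{H^2}+\|\rho^2\cdot\|_2$, uniformly for large $R$. The Hilbert tensor product $\mathcal Y\otimes\mathcal Z$ is thus an algebra of bounded continuous functions, and multiplication by $\psi^{(1)}$ is bounded on it, with constants independent of $R$.

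The function $\psi^{(1)}$ solves Eq.~\eqref{eq:frame} up to the term $\frac12\nabla_\perp^2\psi^{(1)}$. This term has size $R^{-2}$ on an area of order $R^2$, so its norm is $O(1/R)$. By Duhamel's formula, the norm $\mathcal E$ of $\psi-\psi^{(1)}$ obeys
\begin{equation}
\mathcal E(t)\le C\int_0^t\bigl(\mathcal E+\mathcal E^3+R^{-1}\bigr)\dd t' ,
\end{equation}
and Gronwall's inequality gives Eq.~\eqref{eq:3derr}.

The same argument applies to a Gaussian barrier of area $\gamma$ and width $w$, and the $H^1$ bounds are uniform in $w$. Let $e$ now be the difference between the Gaussian and $\delta$-barrier filaments. Since $H^1$ functions are H\"older continuous with exponent $1/2$, we have $\dd\|e\|_2^2/\dd t\le C\|e\|_2^2+C\sqrt w$. Together with the $H^1$ bound, this gives $e\to0$ uniformly as $w\to0$. The theorem therefore holds for Gaussian barriers if $w$ is chosen small after $\eps$ and before $R$.

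\section{Energy estimates for a filament}\label{app:est}
For $\rho\le\rho_*$, the variables $cx$, $c^2t$, $\psi/c$, and $\gamma/c$ reduce a filament to the case $c=1$, which we now treat. Its ground state is $\eta=\tanh(|x|+a)$, with $\sinh2a=2/\gamma$. Following Ref.~\cite{LM}, we write $\psi=\eta u$. The equation for $\eta$ then turns the excess energy into
\begin{equation}\label{eq:F}
F=E[\psi]-E[\eta]=\frac12\int\bigl[\eta^2|u_x|^2+\eta^4(|u|^2-1)^2\bigr]\dd x .
\end{equation}
We assume that $F$ is below a small absolute constant. The constants $C$ in this appendix do not depend on $\gamma$.

For $|x|\ge1$ we have $\eta\ge\tanh1$, and the Sobolev inequality gives $\bigl||u|-1\bigr|\le C\sqrt F$. There we can write $u=|u|e^{i\theta}$ with $\theta(\pm\infty)=0$. We define the junction phase as $\hat\phi=\theta(-1)-\theta(1)$. The Cauchy-Schwarz inequality and the bound $\int_x^1\eta^{-2}\dd x'\le1+1/\eta(x)$, valid for $0\le x\le1$, yield
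\begin{equation}\label{eq:local}
\bigl|\psi-\eta e^{i\theta(\pm1)}\bigr|\le C\sqrt F\bigl(\sqrt\eta+\sqrt{|x|}\bigr),\qquad \pm x\ge0 .
\end{equation}
Next we split the momentum at $|x|=1$. The inner part is $O(\sqrt F)$. In the outer part, replacing $j=|\psi|^2\theta_x$ by $\theta_x$ costs $O(\sqrt F)$. Thus
\begin{equation}\label{eq:P}
P=\hat\phi+O(\sqrt F).
\end{equation}

Finally, for $|x|\ge1$ the phase obeys
\begin{equation}\label{eq:theta}
\theta_t=-\eta^2(|u|^2-1)+\dot X\theta_x-\frac{\theta_x^2}{2}+\frac{(\eta^2|u|_x)_x}{2\eta^2|u|}.
\end{equation}
Let $|\dot X|\le1$, and average $\theta$ with a smooth weight over $\Lambda<\pm x<2\Lambda$. After one integration by parts, Eq.~\eqref{eq:theta} shows that this average changes at a rate of at most $C\sqrt{F/\Lambda}$. It differs from $\theta(\pm1)$ by at most $C\sqrt{\Lambda F}$. The choice $\Lambda=1+t$ gives
\begin{equation}\label{eq:window}
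|\theta(\pm1,t)-\theta(\pm1,0)|\le C\sqrt{(1+t)F_*},
\end{equation}
where $F_*$ is the maximum of $F$ up to time $t$.

\section{Derivation of the junction equation}\label{app:rsj}
Let $\gamma=1/\eps$, $X=Q(\eps t)$, and $\psi=\eta$ at $t=0$. We extend $Q$ by a constant during the resting stage. We prove that $F=O(\eps)$ and that $\hat\phi\to\phi$ uniformly for $\tau\le\tau_d+\tau_h$.

\emph{Energy bound.} Equation~\eqref{eq:work} gives $F=\int\dot X\,\dd P$. We integrate by parts and use Eqs.~\eqref{eq:P} and \eqref{eq:window} to find $F_*\le C\eps\sup|P|\le C\sqrt{\eps F_*}$. Hence $F_*\le C\eps$. By continuity in time, $F$ never leaves the range assumed in Appendix~\ref{app:est}.

\emph{Scaled fields.} For $|x|\ge1$ we use the coordinate $y=\eps x$ and the field $A=(|u|^2-1)/\eps$. For $|x|\le1$ we use the coordinate
\begin{equation}
s=\frac1{\mathcal R}\int_{-1}^x\frac{\dd x'}{\eta^2},\qquad \mathcal R=\int_{-1}^1\frac{\dd x}{\eta^2}=\frac2\eps+O(1).
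\end{equation}
Equation~\eqref{eq:F} implies
\begin{equation}\label{eq:split}
\frac F\eps\ge\frac12\int_{|y|>\eps}\!\bigl(|\psi|^2\theta_y^2+\eta^4A^2\bigr)\dd y+\frac{1}{2\eps\mathcal R}\int_0^1|u_s|^2\dd s .
\end{equation}
So $\theta_y$, $A$, and $u_s$ are bounded in $L^2$, and $\theta(\pm1)$ is bounded by Eq.~\eqref{eq:window}. The scaled tunneling current,
\begin{equation}\label{eq:I}
I=\frac1\eps\int_{-1}^1 js_x\,\dd x=\frac1{\eps\mathcal R}\int_0^1\im(\bar uu_s)\,\dd s ,
\end{equation}
is bounded too. We pass to a subsequence $\eps\to0$ along which all these quantities converge weakly, and keep the names $\theta$, $A$, and $I$ for the limits.

\emph{Outside the barrier.} In the limit, Eq.~\eqref{eq:theta} becomes $\theta_\tau=-A$, since its other terms tend to zero as distributions. It also makes local averages of $\theta$ equicontinuous in $\tau$. With the bound on $\theta_y$, this shows that $\theta$ converges uniformly on bounded sets, up to the barrier on each side. We call the limit of $\hat\phi$ simply $\phi$.

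We test the continuity equation $|\psi|^2_t+(j-\dot X|\psi|^2)_x=0$ with $s(x)\zeta(\eps x)$. Here $\zeta$ is smooth with compact support, and $s$ is extended by $0$ to the left and by $1$ to the right. The limit is
\begin{equation}
\frac{\dd}{\dd\tau}\int_0^\infty\! A\zeta\,\dd y=\int_0^\infty\!\theta_y\zeta_y\,\dd y+\zeta(0)\,U ,
\end{equation}
with $U=Q'+I$. The left side of the barrier is treated with $1-s$. On each half line, $\theta$ thus solves the wave equation with zero initial data and $\theta_y(0^\pm)=U$. The unique solution is $\theta=-\mathrm{sgn}(y)\int_0^{\tau-|y|}U\dd\tau'$ for $|y|<\tau$, and zero beyond. Therefore
\begin{equation}\label{eq:U}
\phi'=2U,\qquad \frac12\int(\theta_y^2+A^2)\,\dd y=\int_0^\tau\phi'U\,\dd\tau' .
\end{equation}

\emph{Inside the barrier.} The field $u$ satisfies
\begin{equation}
i\eta^2u_t=-\tfrac12(\eta^2u_x)_x+\eta^4(|u|^2-1)u+i\dot X\eta\psi_x .
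\end{equation}
We test this with a smooth function $\zeta(s,\tau)$ supported in $0<s<1$. On its support both $|x|$ and $\eta$ are $O(\eps)$. The first term on the right contributes $(2\mathcal R)^{-1}\int u_s\zeta_s\dd s$, and all other terms are $O(\eps^{5/2})$. The weak limit $u^0$ of $u$ is therefore linear in $s$, with end values $e^{i\theta(0^\mp)}$.

The remainder $\tilde u=u-u^0$ tends weakly to zero, and uniformly to zero at $s=0$ and $1$. Let $d(\tau)\ge0$ be the weak limit in time of $\int|\tilde u_s|^2\dd s$. In Eq.~\eqref{eq:I}, the terms linear in $\tilde u$ vanish in the limit. The quadratic term is bounded with the Poincar\'e inequality. We obtain
\begin{equation}\label{eq:cpr}
I=-\tfrac12\sin\phi+I_d,\qquad |I_d|\le Cd .
\end{equation}

\emph{Energy balance.} We remove the defect $d$ as in weak-strong uniqueness proofs for fluids \cite{Brenier}. By Eq.~\eqref{eq:P}, $P\to\phi$ uniformly, so $F/\eps\to\int_0^\tau Q'\phi'\dd\tau'$. Weak lower semicontinuity in Eq.~\eqref{eq:split}, together with Eq.~\eqref{eq:U}, gives
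\begin{equation}
\int_0^\tau Q'\phi'\dd\tau'\ge\int_0^\tau U\phi'\dd\tau'+\frac{1-\cos\phi}{2}+\frac d4
\end{equation}
for almost every $\tau$. Inserting $U=Q'+I$ and Eq.~\eqref{eq:cpr}, we find $d/4\le-\int_0^\tau\phi'I_d\,\dd\tau'$. Since $\phi'$ is bounded, Gronwall's inequality gives $d=0$. Hence $\phi'=2Q'-\sin\phi$.

This equation has a unique solution, so the whole family converges. Undoing the scaling of Appendix~\ref{app:est}, under which $\tau\to c^3\tau$ and $Q\to cQ$, gives Eq.~\eqref{eq:rsj}. The argument is unchanged if $c$ converges along with $\eps$, so the convergence is uniform for $c_*\le c\le1$.

\section{Removal of the barrier}\label{app:release}
We now count time from the drop of the barrier, so that $\gamma=\gamma_1(1-t/t_r)$ and $\dot X=0$. We again set $c=1$.

\emph{Equal phases.} Consider first the even solution $\psi^{\rm e}$ that starts from $\tanh|x|$. We show that its final energy satisfies
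\begin{equation}\label{eq:adiab}
E(t_r)\le C\bigl(\gamma_1^{-1}+\gamma_1^2/t_r\bigr)
\end{equation}
whenever the right side is small, with an absolute constant $C$. Initially $F=\int_{\gamma_1}^\infty\eta(0)^2\dd\gamma\le1/\gamma_1$, because $\eta(0)\le1/\gamma$.

The function $b=-\partial_\gamma\eta$ is comparable to $(1+\gamma)^{-2}e^{-2|x|}$. Differentiating the equation for $\eta$ gives
\begin{equation}\label{eq:b}
\bigl(-\tfrac12\partial_x^2+\gamma\delta+3\eta^2-1\bigr)b=\eta(0)\,\delta .
\end{equation}
We define $M$, $\alpha$, and $e$ by $\int b\psi^{\rm e}\dd x=Me^{i\alpha}$ and $\psi^{\rm e}=e^{i\alpha}(\eta+e)$. We also set $M_0=\int b\eta\,\dd x=\frac12(1-\gamma/\sqrt{\gamma^2+4})$. Since $\psi^{\rm e}$ is even, Eq.~\eqref{eq:local} holds with one phase on both sides. It gives $M=M_0[1+O(\sqrt F)]$, $\alpha=\theta(1)+O(\sqrt F)$, and $|e|\le C\sqrt F(\sqrt\eta+\sqrt{|x|})$.

We multiply the GPE by $be^{-i\alpha}$, integrate, and take the real part. By Eq.~\eqref{eq:b},
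\begin{equation}
-M\dot\alpha=\eta(0)\re e(0)+O(M_0F).
\end{equation}
Replacing $M$ by $M_0$ adds an error $O(\eta(0)^{3/2}F)$. On the other hand, Eq.~\eqref{eq:work} gives $\dot F=\dot\gamma[2\eta(0)\re e(0)+|e(0)|^2]$. The last term can be dropped because $\dot\gamma<0$, so
\begin{equation}
\dot F\le2|\dot\gamma|M_0\dot\alpha+C|\dot\gamma|(1+\gamma)^{-3/2}F .
\end{equation}
The coefficient of $F$ has a time integral that is bounded independently of $\gamma_1$ and $t_r$. We integrate the first term by parts, using that $M_0$ is bounded and monotonic. By Eq.~\eqref{eq:window}, $|\alpha|\le C\sqrt{t_rF_*}$. Gronwall's inequality then gives $F_*\le C(\gamma_1^{-1}+\gamma_1\sqrt{F_*/t_r})$. This keeps $F$ small throughout the ramp and proves Eq.~\eqref{eq:adiab}.

\emph{Phases differing by $2\pi W$.} Fix $\gamma_1$ and $t_r$. Take any sequence of filament states, just before the drop, for which $\eps\to0$, $F\to0$, and $\hat\phi\to2\pi W$ with an integer $W$. By Eq.~\eqref{eq:local}, they converge locally uniformly to $\tanh|x|$, up to a constant phase. Their energy after the drop is at most $E[\eta]+F\le4/3+o(1)$, and $4/3$ is the energy of $\tanh|x|$.

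The energy bound makes the subsequent solutions equicontinuous, and every local limit is a finite-energy solution with the same initial data as $\psi^{\rm e}$. Such a solution is unique. Indeed, for the difference $e$ of two of them, the quantity $\mathcal N=\int|e|^2\exp(-|x|/L)\dd x$ obeys $\dot{\mathcal N}\le C\mathcal N+C/L^2$, and we may let $L\to\infty$. The solutions therefore converge locally uniformly to $\psi^{\rm e}$. In particular $|\psi(0,t)|$ converges, so by Eq.~\eqref{eq:work} their final energies satisfy Eq.~\eqref{eq:adiab} up to $o(1)$.

To find the final winding, we follow the momentum, which starts at $2\pi W+o(1)$ by Eq.~\eqref{eq:P}. Let $\zeta$ be a smooth even cutoff that equals one for $|x|\le L$ and vanishes for $|x|\ge2L$. The integral $\int j\zeta\,\dd x$ tends to zero at $t=0$ and at $t=t_r$, because the current of $\psi^{\rm e}$ is odd. Away from the barrier we have $j_t+\Pi_x=0$, with
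\begin{equation}
\Pi=|\psi_x|^2+\tfrac12(|\psi|^4-1)-\tfrac14(|\psi|^2)_{xx}.
\end{equation}
So $\int j(1-\zeta)\dd x$ changes by at most $Ct_r/\sqrt L$. As $L$ is arbitrary, $P(t_r)\to2\pi W$.

For $t\ge t_r$ both $E$ and $P$ are conserved. Since $E$ is small, $\bigl||\psi|^2-1\bigr|\le C\sqrt E$ on the whole line, and the total phase advance is
\begin{equation}
\int\theta_x\,\dd x=P-\int(|\psi|^2-1)\theta_x\,\dd x=P+O(E).
\end{equation}
The left side is a multiple of $2\pi$, because $\psi$ has the same limit at both ends. It therefore equals $2\pi W$.

\emph{Proof of the theorem.} Given $\sigma$, we use Eq.~\eqref{eq:adiab} to choose $\gamma_1$ and then $t_r$ so large that the final density deviation is below $\sigma/4$ for all $c_*\le c\le1$. The sequence above was arbitrary, and $c$ may vary along it. So there is a $\sigma'>0$ with the following property. If $\eps$, $F$, and $|\hat\phi-2\pi W|$ are all below $\sigma'$ before the drop, then for all $t\ge t_r$ the filament has winding $W$ and a relative density deviation below $\sigma/2$.

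During the resting stage, $\partial_\tau\phi=-c^3\sin\phi$ drives $\phi$ to $2\pi W(\rho)$, uniformly on the compact set $S$. We choose $\tau_h$ such that the distance is below $\sigma'/2$. By Appendix~\ref{app:rsj}, all filaments with $\rho\in S$ then meet the three conditions once $\eps$ is small.

Finally, at fixed $\eps$ the filaments with $\rho\le\rho_*$ form a compact subset of $\mathcal Z$ over the whole protocol, including the observation time. They therefore tend to $c$ uniformly as $|x|\to\infty$, and they are arbitrarily close to $c$ for $|x|\ge\sigma R$ when $R$ is large. Thus $\psi^{(1)}$ satisfies (a) with $\sigma/2$, as well as (b). By Eq.~\eqref{eq:3derr}, the 3D solution satisfies (a) and (b) for all sufficiently large $R$.

\end{document}
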